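\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\eqn}[1]{(\ref{#1})}

\title{\Large\bf The field strength correlator and its two correlation
lengths\\ at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long--distance behaviour of the gauge invariant correlator of two gluon
field strengths is derived in $SU(N)$ lattice gauge theory at strong coupling,
without a model for the spectral function. The energies which fix its two
correlation lengths are obtained as convergent series and calculated to sixth
order. It is proved in this regime that the axialvector state is the lightest
state bound to a static adjoint source and that the vector state is the next
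one. The five lowest multiplets appear in the same order as in Monte Carlo
simulations. In addition, a sum rule valid for all couplings bounds the vector
correlation length in terms of local condensates.
\end{abstract}

\section{Introduction}

The distance over which colour fields in the vacuum remain correlated is
measured by the Euclidean two--point function
\begin{equation}
\label{eq:def}
\cD_{\mu\nu\rho\sigma}(t)=\langle\, g^2F^a_{\mu\nu}(t)\,\Phi^{ab}(t,0)\,
F^b_{\rho\sigma}(0)\,\rangle\,,
\end{equation}
where $\Phi$ is a straight adjoint string along the time axis. It enters the
stochastic vacuum model \cite{ds:88} and the theory of heavy quarkonia
\cite{bpsv:99}. Its electric part $\cD^-$ and its magnetic part $\cD^+$ fall
off with correlation lengths $1/E^-$ and $1/E^+$. Here $E^-$ and $E^+$ are the
energies of the lowest $1^{--}$ and $1^{+-}$ states of the gluon field around
a static adjoint source, the so--called gluelumps.

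From QCD sum rules Eidem\"uller, Dosch and Jamin \cite{edj:99} related $E^-$ to
the gluon condensate, assuming a single resonance below a continuum. Their sum
rule for $E^+$ was unstable, but they argued that $E^+<E^-$. The
short--distance expansion is now known to three loops \cite{bck:21}.
Simulations confirm the ordering \cite{fm:99,hsw:23}, and together with a
prescription for the self--energy of the source they fix $E^+$ to a few per
cent \cite{bp:04,ap:25}. The analytic explanations of the ordering known to us
all rest on a model. The bag model \cite{kp:99} and a variational ansatz in
Coulomb gauge \cite{gsgvs:08} reproduce it, whereas the QCD string model
\cite{sim:01} reverses it.

In this work we derive the spectrum directly from the Wilson action for
$SU(N)$, $N\ge3$, without quarks. For all sufficiently small $\beta=2N/g^2>0$ we
prove that $\cD^+$ and $\cD^-$ are each dominated by an isolated level, that
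these are the two lowest levels of the adjoint source, and that $E^+<E^-$. We
calculate both energies and those of the next three multiplets. These are
statements about strong coupling; we do not prove them in the continuum limit.

The method which isolates the poles is due to Schor \cite{sch:83}, who used it
for glueballs, and was developed further in refs.~\cite{ob:85,fos:04}. Strong
coupling series for glueball masses go back to M\"unster \cite{mue:81}. The
leading term of our energies, which is common to all ten multiplets found below,
comes from the tube of plaquettes known to screen an adjoint Wilson loop
\cite{gh:83}. Related correlators have been considered at strong coupling in
refs.~\cite{bllm:10,dg:25}.

\section{The field strength correlator}

We set the lattice spacing to one. With $x=\beta/2N$ and
$X(U)=\tr U+\tr U^\dagger$, each plaquette has the weight
\begin{equation}
\label{eq:w}
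w(U)=\frac{e^{xX(U)}}{\int dV\,e^{xX(V)}}=\sum_r d_r\,u_r\,\chi_r(U)
=1+NuX(U)+\ldots\,,
\end{equation}
where $r$ runs over the irreducible representations and $u=x/N+O(x^2)$. In
general $u_r=O(x^{\nu_r})$, with $\nu_r$ the least number of factors $N$ and
$\bar N$ whose product contains $r$. Both $N$ and $\bar N$ will be called
fundamental. Denoting averages with the weight \eqn{eq:w} by
$\langle\cdot\rangle_w$, and $du/dx$ by $u'$, we have
\begin{equation}
\label{eq:var}
\langle X\rangle_w=2Nu\,,\qquad
\langle X^2\rangle_w-\langle X\rangle_w^2=2Nu'\,.
\end{equation}

By an adjoint operator $A^a$ we mean a bounded real function of finitely many
links of one time slice, which transforms in the adjoint representation at the
spatial origin and is gauge invariant at all other sites. For two such operators
we define the correlator and, with the Haar measure, the scalar product
\begin{equation}
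\label{eq:C}
C_{AA'}(t,t')=\frac{\langle A^a(t)\,\Phi^{ab}(t,t')\,A'^b(t')\rangle}{N^2-1}\,,
\qquad (A,A')=\frac{\int A^aA'^a}{N^2-1}\,.
\end{equation}
We write $C_{AA'}(t)$ for $C_{AA'}(t,0)$.

Let $m\perp n$ be unit lattice vectors, and let $U_{mn}$ be the product of links
along the path $0\to m\to m+n\to n\to0$. With $\tr T^aT^b=\delta^{ab}/2$ we put
\begin{equation}
\label{eq:G}
G^a_{mn}=\sqrt{4N}\,{\rm Im}\tr(T^aU_{mn})\,,\qquad
S^a_{mn}=\sqrt{4N}\,{\rm Re}\tr(T^aU_{mn})\,.
\end{equation}
$G_{mn}$ is the lattice field strength. We use $O_{mn}$ for either operator, so
that $O_{nm}=\eta\,O_{mn}$ with charge conjugation $\eta=-1$ for $G$ and
$\eta=+1$ for $S$. The twelve spatial plaquettes at the origin provide 24
orthonormal operators. We shall need two maps between neighbouring plaquettes,
\begin{equation}
\label{eq:M}
M_\parallel O_{mn}=O_{m,-n}+O_{-m,n}\,,\qquad
M_\perp O_{mn}=\sum_{m'\perp m,n}(O_{mm'}+O_{m'n})\,,
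\end{equation}
where $m'$ is spatial. In each term the two plaquettes pass through their common
link in the same direction.

Under the cubic group the $G_{mn}$ split into the five multiplets of
Table~\ref{tab:1}. A member of each is $\sum f(m,n)\,G_{mn}$, and inserting it
into \eqn{eq:M} gives the listed eigenvalues. The $S_{mn}$ split into
${\rm A}_1^{++}$, ${\rm E}^{++}$, ${\rm T}_2^{++}$, ${\rm T}_1^{-+}$ and
${\rm T}_2^{-+}$. These ten representations, which were also used in
ref.~\cite{fm:99}, are inequivalent. By Schur's lemma the correlator is
therefore diagonal in an orthonormal basis $O_\alpha$, $\alpha=1,\ldots,24$,
adapted to them.

\begin{table}[t]
\centering
\begin{tabular}{cclrrc}
\hline
 & $J^{PC}$ & $f(m,n)$ & $M_\parallel$ & $M_\perp$ & $E-E^+$ [GeV]\\
\hline
${\rm T}_1^{+-}$ & $1^{+-}$ & $m_1n_2$ & $-2$ & $0$ & $0$\\
${\rm T}_1^{--}$ & $1^{--}$ & $m_1$ & $0$ & $2$ & $0.34(4)$\\
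${\rm T}_2^{--}$ & $2^{--}$ & $m_1(n_2^2-n_3^2)$ & $0$ & $-2$ & $0.50(1)$\\
${\rm E}^{+-}$ & $2^{+-}$ & $m_1^2$ & $2$ & $2$ & $0.86(4)$\\
${\rm A}_2^{+-}$ & $3^{+-}$ & $m_1^2n_2^2+m_2^2n_3^2+m_3^2n_1^2$ & $2$ & $-4$ &
$1.38(21)$\\
\hline
\end{tabular}
\caption{The multiplets with $\eta=-1$, labelled by the lowest spin they
contain. The last column quotes the continuum splittings for $SU(3)$ from the
simulation of ref.~\cite{hsw:23}, with errors added in quadrature.}
\label{tab:1}
\end{table}

The first line of the table is the clover form $B$ of the magnetic field. The
second line is a component $J$ of its covariant curl. The corresponding
component $\cE(t)$ of the electric field extends from time $t$ to $t+1$:
\begin{equation}
\label{eq:BJE}
B=\frac12\sum_{m,n}m_1n_2\,G_{mn}\,,\quad
J=\frac{1}{\sqrt8}\sum_{m,n}m_1\,G_{mn}\,,\quad
\cE=\frac1{\sqrt2}\sum_m m_1\,G_{m\,e_4}\,,
\end{equation}
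with $m$ and $n$ spatial. Up to normalisation the two parts of \eqn{eq:def} are
$\cD^+=C_{BB}$ and $\cD^-=C_{\cE\cE}$.

\section{The sum rule}

We first express $\cD^-$ through $C_{JJ}$. In this section $\beta>0$ is
arbitrary, and expectation values are taken in any infinite volume limit of
periodic hypercubic lattices. Positivity of the transfer matrix
\cite{lue:77,os:78} gives
\begin{equation}
\label{eq:spec}
C_{JJ}(t)=\int d\rho(E)\,e^{-E|t|}\,,\qquad d\rho\ge0\,.
\end{equation}

Let $\nabla^a$ generate the shift $U\to e^{i\theta T^a}U$ of the spatial link
from $0$ to $m$. Then $\nabla^aX(U_{mn})=-G^a_{mn}/\sqrt N$, and integration by
parts yields the usual Schwinger--Dyson equation for a function $Q^a$,
\begin{equation}
\label{eq:SD}
\frac{x}{\sqrt N}\,\Big\langle Q^a\sum_{n\perp m}G^a_{mn}\Big\rangle
=\langle\nabla^aQ^a\rangle\,,\qquad
\nabla^aG^a_{mn}=\frac{N^2-1}{2\sqrt N}\,X(U_{mn})\,.
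\end{equation}
Here the sum includes $n=\pm e_4$. Since
$G_{m,-e_4}(t)=-\Phi(t,t-1)\,G_{m\,e_4}(t-1)$, the difference of the sums for
$m=\pm e_1$ equals $\sqrt2\,[\cE(t)-\Phi\,\cE(t-1)+2J(t)]$. The string contains
no spatial link. Choosing for $Q$ the parallel transport of $J$ or of $\cE$, we
thus obtain
\begin{align}
\label{eq:SD1}
C_{J\cE}(t)-C_{J\cE}(t+1)+2\,C_{JJ}(t)&=\frac{2NP}{x}\,\delta_{t0}\,,\\
\label{eq:SD2}
\cD^-(t)-\cD^-(t-1)+2\,C_{J\cE}(t)&=0\qquad(t\ge2)\,,
\end{align}
where $P=\langle X\rangle/2N$ is the average plaquette.

By \eqn{eq:spec} and \eqn{eq:SD1}, $C_{J\cE}(t)$ is monotonic for $t\ge1$. Its
limit must vanish, because otherwise \eqn{eq:SD2} would make $\cD^-$ unbounded.
Summing twice we find
\begin{equation}
\label{eq:Dminus}
\cD^-(t)-\cD^-(\infty)=-\int d\rho(E)\,\frac{e^{-Et}}{\sinh^2(E/2)}
\qquad(t\ge1)\,.
\end{equation}
Hence $E^-$ is the lower edge of the support of $\rho$. Time reflection gives
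$C_{J\cE}(1-t)=-C_{J\cE}(t)$, so the sum of \eqn{eq:SD1} over all $t$ is the
sum rule
\begin{equation}
\label{eq:sumrule}
\sum_{t=-\infty}^{\infty}C_{JJ}(t)=\int d\rho(E)\,\coth\frac E2
=\frac{2N^2P}{\beta}\,.
\end{equation}
As $\coth$ is decreasing, it follows that
\begin{equation}
\label{eq:bound}
\tanh\frac{E^-}{2}\;\le\;\frac{\beta\,C_{JJ}(0)}{2N^2P}\,.
\end{equation}
The quantities $1-P$ and $C_{JJ}(0)$ are unsubtracted lattice condensates of
dimension four and six. Eq.~\eqn{eq:bound} therefore relates the correlation
length to condensates without a continuum threshold. Near the continuum limit it
is dominated by the cutoff, but at strong coupling it will turn out to be almost
an equality.

\section{The lowest lying states}

From now on $x$ is small. We use the convergence of the cluster expansion
\cite{os:78,sei:82} in the following form. There are constants $\ep_0,c_0>0$
such that, for complex plaquette couplings $|x_p|\le\ep_0$, the expectation
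value of a function $Q$ of $k$ links is analytic in the couplings and bounded by
$e^{c_0k}\sup|Q|$, uniformly in the volume. It has an infinite volume limit
which does not depend on the boundary conditions.

Following ref.~\cite{sch:83}, we give all spatial plaquettes a coupling $x_s$,
and the temporal plaquettes between the times $j$ and $j+1$ a coupling $x_j$.
This preserves the cubic symmetry and charge conjugation. With free boundary
conditions the temporal links can be gauged to unity. The layer $j$ then acts on
functions of the spatial links as the convolution $K$ with $w$ on every link. If
a function belongs to the representation $r_l$ on each link $l$, $K$ multiplies
it by $\prod_l u_{r_l}$. We call $\{r_l\}$ a flux pattern and
$\nu=\sum_l\nu_{r_l}$ its order.

Gauge invariance allows a flux line to end only at the origin, and there only in
the adjoint representation. Every non--empty pattern therefore contains a closed
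loop. For adjoint operators the patterns with $\nu\le6$ are:
\begin{itemize}
\item[(a)] a fundamental plaquette through the origin, $\nu=4$;
\item[(b)] a fundamental loop of six links through the origin, $\nu=6$;
\item[(c)] a fundamental plaquette joined to the origin by an adjoint link,
$\nu=6$.
\end{itemize}
The functions of type (a) are spanned by the $O_\alpha$. On adjoint operators
$K$ is thus $u(x_j)^4$ times the projector onto the $O_\alpha$, up to
$O(x_j^6)$. On gauge invariant functions it is the projector onto the constants,
up to $O(x_j^4)$. Marking quantities at $x_j=0$ by a superscript $0$, we
conclude that for $t'\le j<t$
\begin{equation}
\label{eq:fact}
C_{AA'}(t,t')=u(x_j)^4\sum_\alpha C^0_{A\alpha}(t,j+1)\,C^0_{\alpha A'}(j,t')
+O(x_j^6)\,.
\end{equation}
If both times are on the same side of the layer,
$C_{AA'}=C^0_{AA'}+O(x_j^4)$. These identities between Taylor coefficients carry
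over to infinite volume.

The Schwarz lemma, applied to each $x_j$ between $t'$ and $t$, now bounds
$C_{AA'}(t,t')$ by a constant times $\prod_je^{c_0}|x_j/\ep_0|^4$. The same
argument gives $\cD^-(\infty)=0$. Let $C$ be the matrix
$C_{\alpha\alpha'}(t,t')$, with indices $(\alpha,t)$. It is the unit matrix when
all couplings vanish. We can therefore fix $\ep>0$ such that, for couplings of
modulus at most $\ep$, all correlators decay at least like $2^{-|t-t'|}$ and the
absolute row sums of $C-1$ are at most $1/2$. In this domain the matrices
\begin{equation}
\label{eq:GLR}
\Gamma=C^{-1}\,,\qquad L_A=C_{A\,\cdot}\,\Gamma\,,\qquad
R=C_{AA'}-L_A\,C\,L_{A'}^T
\end{equation}
are analytic and bounded, the dot standing for an index $\alpha$. A subtraction
like $R$ was used in ref.~\cite{fos:04} to exclude further states.

Consider the elements of these matrices which connect the two sides of the layer
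$j$. They vanish at $x_j=0$, and up to $O(x_j^8)$ they are given by the first
variations
\begin{align}
\delta\Gamma&=-\Gamma^0\,\delta C\,\Gamma^0\,,\qquad
\delta L_A=(\delta C_{A\,\cdot}-L^0_A\,\delta C)\,\Gamma^0\,,\nn\\
\delta R&=(\delta C_{AA'}-L_A^0\,\delta C_{\cdot\,A'})
-(\delta C_{A\,\cdot}-L^0_A\,\delta C)\,L_{A'}^{0\,T}\,.
\end{align}
On inserting \eqn{eq:fact}, the leading term cancels in every bracket, since
$L_A^0C^0=C^0_{A\,\cdot}$. So these elements of $L_A$ and $R$ are $O(x_j^6)$,
while
\begin{equation}
\Gamma(t,t')=-u(x_j)^4\,\delta_{t,j+1}\,\delta_{t'j}+O(x_j^6)
\qquad(t'\le j<t)\,.
\end{equation}
Moreover, at $x_s=0$ one has exactly $C(t,t')=\prod_ju(x_j)^4$, and the inverse
of this matrix vanishes for $|t-t'|\ge2$. We apply the Schwarz lemma once more
and then set all couplings equal to $x$. With $\xi=|x/\ep|^6$ and
$\Gamma_t=\Gamma_{\alpha\alpha}(t,0)$ the result is
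\begin{align}
\label{eq:decay}
&\Gamma_0=1+O(x)\,,\qquad \Gamma_1=-u^4+O(x^6)\,,\qquad
|\Gamma_t|\le c\,|x|\,\xi^{t}\quad(t\ge2)\,,\nn\\
&|L_A(t,0)|+|R(t,0)|\le c\,\xi^{|t|}\,.
\end{align}
Only the prefactor $c$ depends on $A$ and $A'$.

In the annulus $1\le|z|\le1/(2\xi)$ the function
$\widetilde\Gamma(z)=\sum_{t\in\mathbb Z}\Gamma_{|t|}z^t$ is analytic, and it
differs from $\Gamma_0+\Gamma_1z$ by $O(x)$. For small $x$ the latter has
modulus above $1/2$ on both boundary circles and one zero between them. By
Rouch\'e's theorem $\widetilde\Gamma$ has exactly one zero $z=e^{E_\alpha}$ in
the annulus. It is simple, and real for real $x$. In terms of $\zeta=u^4z$ we
have $\widetilde\Gamma=1-\zeta+O(x)$, analytic near $x=0$, $\zeta=1$. By the
implicit function theorem $E_\alpha+4\ln u$ is a convergent power series in $u$.

The generating function of $C_{\alpha\alpha}$ is $1/\widetilde\Gamma$, and those
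of $L_A$ and $R$ are analytic in the annulus. We write
$C_{AA'}=R+L_ACL_{A'}^T$ as a Cauchy integral over $|z|=1$ and move the contour
to the outer circle. This gives
\begin{equation}
\label{eq:poles}
C_{AA'}(t)=\sum_{\alpha=1}^{24}a_\alpha(A)\,b_\alpha(A')\,e^{-E_\alpha t}
+O\big((2\xi)^t\big)\qquad(t\ge0)\,.
\end{equation}
For $A=A'=O_\alpha$ a single term is present, with coefficient $1+O(x)$. Thus
the source binds exactly 24 states with energy near $-4\ln u$, and the rest of
its spectrum lies above $-6\ln u-O(1)$. In view of \eqn{eq:Dminus}, $E^+$ and
$E^-$ are the energies $E_\alpha$ belonging to $B$ and $J$.

To calculate the energies we put $C_t=C_{\alpha\alpha}(t)=O(u^{4t})$. From
$\Gamma C=1$ we get
\begin{equation}
\Gamma_0=\frac1{C_0}+O(u^8)\,,\quad
\Gamma_1=-\frac{C_1}{C_0^2}+O(u^{12})\,,\quad
\Gamma_2=\frac{C_1^2-C_0C_2}{C_0^3}+O(u^{16})\,.
\end{equation}
By \eqn{eq:decay} the zero satisfies
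$\Gamma_0+\Gamma_1z+\Gamma_2z^2=O(u^7)$, and therefore
\begin{equation}
\label{eq:master}
e^{-E}=\frac{C_1}{C_0}+\frac{C_0C_2-C_1^2}{C_0^2}\;e^{E}+O(u^{11})\,.
\end{equation}

\section{Strong coupling analysis}

The three quantities in \eqn{eq:master} can be evaluated within one time slice.
We work in a large spatial box with $N_p$ plaquettes, which will drop out. Let
$\Psi$ be the probability density of the links on the last slice of the lattice
$t\le0$, and $W=\prod_pw(U_p)$ the weight of that slice. Then
$\Psi\propto W\,K\Psi$, and on the full lattice a slice has a density
proportional to $W(K\Psi)^2$. The classification of flux patterns gives
\begin{equation}
\label{eq:KPsi}
K\Psi=1+Nu^5\sum_pX(U_p)+O(u^7)\,,\qquad
{\cal N}\equiv\int\Psi K\Psi=1+2N^2N_pu^6+O(u^7)\,.
\end{equation}

In a set of plaquettes, a link will be called free if it belongs to only one of
them. A term of the character expansion with a free link integrates to zero. We
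repeatedly use the following fact: a non--empty set of at most eight spatial
plaquettes without a free link is the surface of a cube. To see this, cut the set
with the planes midway between lattice planes. Every plaquette appears in two
sections. A non--empty section is a graph without end points, so it is a unit
square or has at least six edges. In the second case it crosses at least three
other sections, which requires $(6+3\cdot4)/2=9$ plaquettes. If all non--empty
sections are unit squares, every plaquette belongs to a complete cube, and two
cubes have at least eleven faces.

We begin with $C_0$. A single plaquette contributes
$\lambda=\langle O^aO^a\rangle_w/(N^2-1)$, and the fundamental component of $Ow$
is $\lambda O$. Eq.~\eqn{eq:SD} for one plaquette and the Fierz identity give,
for $\eta=\mp1$,
\begin{equation}
\label{eq:lambda}
\lambda_-=\frac{Nu}{x}\,,\qquad \lambda_+=2-2u_{\rm adj}-\lambda_-\,.
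\end{equation}
Through order $u^6$ all corrections come from cubes and from \eqn{eq:KPsi}.
Cubes which do not contain the plaquette cancel against the normalisation. Each
of the two cubes containing it, and each factor $K\Psi$, multiplies its weight by
$1+Nu^5X$. This amounts to the shift $x\to x+Nu^5$. Finally, two faces $U$ and
$V$ of a cube at the origin, oriented as in \eqn{eq:M}, are coupled through the
other four faces by $Nu^4X(V^{-1}U)$. This is $u^4$ times the kernel of the
projector onto the fundamental components. With $\lambda'=d\lambda/dx$ we obtain
\begin{align}
\label{eq:C0}
C_0&=\lambda+4Nu^5\lambda'+u^4\lambda^2M_\perp+O(u^7)\,,\nn\\
C_h\equiv(O,O\Psi)&=\lambda+3Nu^5\lambda'+u^4\lambda^2M_\perp+O(u^7)\,.
\end{align}
The same shift gives $P=u+4Nu^5u'+O(u^7)$.

Next we turn to $C_1$. Writing $O\Psi=C_hO+\phi$ we have
\begin{equation}
\label{eq:C1def}
{\cal N}\,C_1=u^4C_h^2+(\phi,K\phi)\,.
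\end{equation}
The remainder $\phi$ is $O(u)$ and contains only patterns with $\nu\ge6$. It is
thus needed through order $u^3$, where $\Psi$ may be replaced by $W$. We expand
$O_qW$ in representations, $q$ being a plaquette at the origin. Since $O_qw(U_q)$
has no trivial component, a term of order $u^k$ consists of $q$ and at most $k$
other plaquettes, all in non--trivial representations. Two terms of orders
$k,k'\ge1$ contribute through $u^{10}$ only if they have a common pattern with
$\nu+k+k'\le10$.

These pairs of terms are easily classified. Two plaquettes share at most one
link. For $k\le3$ each plaquette of a term therefore has a free link, which
displays its representation in the pattern. A term with two or three plaquettes
has at least six free links, and exactly six only for two adjacent plaquettes or
three faces at a corner of a cube. This excludes pattern (c), since one of the
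two terms has $k\le2$. For $\nu=8$ we have $k=k'=1$, and the pattern determines
the plaquettes. For $\nu=7$ one term has $k=1$, so the pattern has only
fundamental links, as does pattern (b). In these two cases both terms are
oriented surfaces of fundamental plaquettes. Their difference has no boundary
modulo $N$ and at most six plaquettes. Hence the surfaces either coincide or
together form a cube. This leaves four contributions to $(\phi,K\phi)$.

(i) Both terms consist of $q$ alone, in a representation with $\nu_r=2$. This
gives $\kappa u^{10}$, where $\kappa$ depends only on $N$ and $\eta$. For
$\eta=-1$ we use $G^aw=-(\sqrt N/x)\nabla^aw$ and find, with $c_r$ the quadratic
Casimir invariant,
\begin{equation}
\label{eq:kappa}
\kappa=\lim_{x\to0}\sum_{\nu_r=2}\frac{d_r^2\,c_r}{N(N^2-1)}
\Big(\frac{u_r}{u^2}\Big)^6\,.
\end{equation}

(ii) Both terms consist of the same two fundamental plaquettes, and so have the
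form $Nu\lambda\,O(U)X(V)$. If the plaquettes share a link, $K$ gives $u^6$ for
the free links and a convolution with $w(g)$ on the common link. The integrals
over $U$ and $V$ are
\begin{align}
&\int dV\,X(V)X(gV)=\frac{X(g)}{N}\,,\qquad
\int dU\,\frac{O^a(U)\,O^a(gU)}{N^2-1}=\frac{X(g)}{2N}\,,\nn\\
&\int dU\,X(U)\,O^a(gU)=\eta\int dU\,O^a(U)X(gU)=\frac{O^a(g)}{N}\,.
\end{align}
If $O$ sits on the same plaquette in both terms, each of its twelve neighbours
contributes $\frac12u^8\lambda^2\langle X^2\rangle_w$. If it sits on different
plaquettes, we get $\eta\,u^8\lambda^3(M_\parallel+M_\perp)$. The remaining
$N_p-13$ plaquettes share no link with $q$. They contribute only in the first
way, each giving $\frac12u^8\lambda^2\langle X\rangle_w^2$.

(iii) Both terms consist of three faces at a corner of a cube. By
$\int dU\tr(AU)\tr(U^\dagger A')=\tr(AA')/N$, a disc of $k+1$ plaquettes whose
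rim $\ell$ passes through the origin yields $u^kO_\ell$. Here $O_\ell$ is defined
as in \eqn{eq:G}, with $\ell$ oriented like $q$. A cube has four rims which
separate opposite corners, and three of them pass through the origin. Since $q$
lies on two cubes, the diagonal contribution is $6u^{10}$. Two faces at the
origin lie on opposite sides of two of these rims, on which they induce the same
orientation. They lie on the same side of the third, on which they induce
opposite orientations. This adds $(2+\eta)\,u^{10}M_\perp$.

(iv) One term consists of two adjacent faces of a cube, and the other of the
remaining four. Given two faces at the origin, either may belong to the smaller
disc, and its partner can be chosen in three ways. They induce the same
orientation on the rim, so the contribution is $6u^{10}M_\perp$.

On dividing by $\cal N$ the terms with $N_p$ cancel, and with \eqn{eq:var} we
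arrive at
\begin{align}
\label{eq:C1}
C_1={}&u^4C_h^2+12Nu'u^8\lambda^2+\eta\,u^8\lambda^3(M_\parallel+M_\perp)\nn\\
&+u^{10}\big[\,6+\kappa-2N^2+(8+\eta)M_\perp\big]+O(u^{11})\,.
\end{align}

For the last ingredient let $Y=K(O\Psi)/K\Psi$. Once the links of a slice are
fixed, its past and future are independent. Hence $C_0$, $C_1$ and $C_2$ are the
averages of $O^aO^a$, $O^aY^a$ and $Y^aY^a$ over one slice, divided by $N^2-1$.
The combination $C_0C_2-C_1^2$ is a Gram determinant and does not change if we
subtract $u^4C_hO$ from $Y$. What remains of $Y$ is, for each $O_q$ contained in
$O$, the sum $u^7\sum_\ell O_\ell+O(u^8)$ over the twelve loops which enclose $q$
and one neighbour. Two neighbours at the origin have one such loop in common,
with opposite orientations. Therefore
\begin{equation}
\label{eq:C2}
C_0C_2-C_1^2=u^{14}\big[\,12+\eta(M_\parallel+M_\perp)\big]+O(u^{15})\,.
\end{equation}

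We now insert \eqn{eq:C0}, \eqn{eq:C1} and \eqn{eq:C2} into \eqn{eq:master}. For
both signs of $\eta$ this gives $E=-\ln(\lambda u^4)+O(u^4)$. From
$\ln\int dU\,e^{xX}=x^2+2x^N/N!+O(x^{N+1})$ one sees that $\lambda_->1$ for small
$x>0$. By \eqn{eq:lambda}, $\lambda_--\lambda_+$ then exceeds
$2u_{\rm adj}=2x^2/(N^2-1)+O(x^3)$. All states with $\eta=+1$ thus lie above the
five multiplets with $\eta=-1$. For the latter, with $\lambda=2N^2u/\beta$, we
obtain
\begin{align}
\label{eq:E}
E&=E_0+M_\parallel\,(\lambda u^4+u^6)-6M_\perp u^6+O(u^7)\,,\\
E_0&=-\ln(\lambda u^4)-12Nu'u^4-2Nu^5\lambda'/\lambda-(18+\kappa-2N^2)\,u^6\,.\nn
\end{align}
With the eigenvalues of Table~\ref{tab:1} the successive spacings are, up to
$O(u^7)$,
\begin{align}
\label{eq:split}
E(1^{--})-E(1^{+-})&=2\lambda u^4-10u^6\,,&
E(2^{--})-E(1^{--})&=24u^6\,,\nn\\
E(2^{+-})-E(2^{--})&=2\lambda u^4-22u^6\,,&
E(3^{+-})-E(2^{+-})&=36u^6\,.
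\end{align}
The series converge and their leading terms are positive. For every $N\ge3$
there is consequently a $\beta_0>0$ such that for $0<\beta<\beta_0$ the five
lowest levels of the adjoint source are
\begin{equation}
\label{eq:order}
E^+=E(1^{+-})\;<\;E^-=E(1^{--})\;<\;E(2^{--})\;<\;E(2^{+-})\;<\;E(3^{+-})\,.
\end{equation}

For $SU(3)$ one has $u=x/3+x^2/6+O(x^4)$ and, to leading order, $u_6=3u^2/4$ and
$u_8=9u^2/8$. Then $\kappa=10\,(3/4)^6+8\,(9/8)^6=18-63/32768$, and the two
inverse correlation lengths are
\begin{align}
\label{eq:su3}
E^+&=\ln\frac{\beta}{18u^5}-14u^4-42u^5
+\Big(43+\frac{63}{32768}\Big)u^6+O(u^7)\,,\nn\\
E^-&=\ln\frac{\beta}{18u^5}-12u^4-39u^5
+\Big(\frac{57}{2}+\frac{63}{32768}\Big)u^6+O(u^7)\,.
\end{align}
Since $P=u+O(u^5)$ is analytic, $E^\pm+4\ln P$ are also convergent series in the
average plaquette. The upper limit on $E^-$ given by \eqn{eq:bound} equals
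$\ln(C_0/C_1)+O(u^8)$. By \eqn{eq:master} and \eqn{eq:C2} it exceeds the true
energy by only $10u^6+O(u^7)$.

The calculation can be checked in two ways. For the operator $J$ the expansion
gives
$\sum_tC_{JJ}(t)=\lambda+4Nu^5\lambda'+4u^4\lambda^2+O(u^7)$. With
$\lambda=Nu/x$ this equals $N(u+4Nu^5u')/x$, as the sum rule \eqn{eq:sumrule}
demands. Secondly, the same graphs govern the splitting between the tensor and
the scalar glueball. There all four rims in (iii) contribute, and the splitting
is $12\,[\,2\lambda u^4+(4+6+1)u^6\,]$, with $\lambda$ now the variance of the
normalised plaquette trace. For $SU(2)$ this variance is $1-2u^2+O(u^4)$, which
gives $24u^4+84u^6$. This agrees with M\"unster's series \cite{mue:81} as quoted
in eq.~(29) of ref.~\cite{lmp:08}.

\section{Summary and conclusions}

At strong coupling each part of the field strength correlator consists of one
isolated exponential and a remainder which decays faster. The dominance of a
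single resonance, which is an input of the sum rule analysis \cite{edj:99}, is
thus derived in this regime. Both correlation lengths follow from \eqn{eq:E} and
\eqn{eq:su3}, including the magnetic one which the sum rules left open. The
axialvector state is the ground state of the adjoint source, and the vector state
lies above it by $2u^4+O(u^5)$.

The sign of this splitting results from a competition. The flux loop attached to
the source can move to a neighbouring plaquette across a spatial cube, which
favours the vector state. It can also pass through an intermediate loop of six
links, which favours the axialvector state. The derivation applies unchanged to
unequal spatial and temporal couplings with a fixed ratio, for which the two
amplitudes are $u_s^4$ and $u_s^2u_t^2$. To leading order one then has
$E^--E^+=4u_s^2u_t^2-2u_s^4$. The ordering is reversed for $u_s/u_t>\sqrt2$, so it
cannot follow from gauge invariance and positivity alone.

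The sequence \eqn{eq:order} is the one in which these five multiplets appear in
the continuum extrapolation of ref.~\cite{hsw:23}, shown in Table~\ref{tab:1}.
Foster and Michael \cite{fm:99} found the same first three levels and were
surprised by a near degeneracy of the last two. In \eqn{eq:split} these two are
degenerate through order $u^5$.

The agreement is only qualitative. Rotational symmetry is badly broken at strong
coupling, so that the partners which complete the spin two and spin three
multiplets are not among our 24 states. In ref.~\cite{hsw:23} the lowest levels
with positive charge conjugation also come out below the $3^{+-}$ level. We have
not estimated $\beta_0$ and have not included light quarks. Our results therefore
do not replace the simulations as a source of values in physical units, and a
proof of $E^+<E^-$ in the continuum limit remains open.

\end{document}
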